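# The Ardila–Billey theorem on generic flags by one differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila and Billey determined all linear dependences among the lines obtained by intersecting $d$ generic complete flags. Their proof rests on the geometric realization of Dilworth truncations. We give a self-contained proof of about a page, using only elementary linear algebra and the product rule. Differentiating a minimal dependence shows that its lines span an intersection of members of the flags, and the theorem follows at once. The proof works in every characteristic.

## 1. The theorem and earlier proofs

Fix positive integers $n,d$ and an infinite field $k$, for example $\mathbb C$. For $a\in\mathbb Z_{\ge0}^d$ write $|a|=a_1+\dots+a_d$, and order such vectors coordinatewise. Put

$$
T=\{x\in\mathbb Z_{\ge0}^d: |x|=n-1\},\qquad T_a=\{x\in T: x\ge a\}\quad(|a|\le n-1).
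$$

Thus $T$ is a simplex of lattice points with $n$ points on each edge, and $T_a$ is a parallel subsimplex with $n-|a|$ points on each edge. Call $S\subseteq T$ **sparse** if

$$
|S\cap T_a|\le n-|a|\qquad\text{whenever } |a|\le n-1 .
$$

Consider $d$ complete flags in $k^n$, indexed by codimension:

$$
k^n=F^i_0\supset F^i_1\supset\dots\supset F^i_{n-1}\supset 0\qquad(1\le i\le d).
$$

Write $F_a=F^1_{a_1}\cap\dots\cap F^d_{a_d}$. As usual, a property holds for **generic** flags if it holds whenever the coefficients of their defining linear equations lie outside the zero set of some fixed nonzero polynomial. Such flags include a dense Zariski-open subset of the product of $d$ flag varieties.

**Theorem 1** (Ardila–Billey [1, Theorems 4.1 and 5.1], for $k=\mathbb C$). *For generic flags, each $F_x$ with $x\in T$ is a line, and the lines $(F_x)_{x\in S}$ are linearly independent if and only if $S$ is sparse. In particular, the sparse sets are the independent sets of a matroid $\mathcal T_{n,d}$.*

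### Earlier proofs

Ardila and Billey verify the matroid axioms by merging saturated simplices. They then cut out the flags by generic hyperplanes, which reduces the problem to the lines of a generic hyperplane arrangement. For that case they cite the geometric realization theorem for Dilworth truncations of Mason [12] and Brylawski [8]; see also Lovász [11]. This cited theorem carries the main difficulty. Recent proofs of it are given by Raz and Wigderson [13] and, more briefly, by Antolini, Dewar and Tanigawa [2].

The hyperplane case is also known in other forms. One is Crapo's description of the matroid of circuits of a generic point configuration [9] (see [4]). Another is the sparse basis theorem of Brualdi, Friedland and Pothen [7], proved with compound matrices.

The shortest earlier route I know comes from coding theory: Dau, Song, Dong and Yuen [10, Lemmas 1–5], and Brakensiek, Gopi and Makam [5]. One prescribes the lines to be coordinate axes, which imposes a zero pattern on the equations of the hyperplanes. One then converts the counting condition into Hall's condition. Hall's marriage theorem shows that hyperplanes with this zero pattern can be in general position, and independence passes from this special arrangement to a generic one. These results are stated for codes, but they yield Theorem 1 through the reduction in [1].

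### What is new

The contribution is the proof in Section 2. Its only substantive step is to differentiate one linear relation. It uses no Dilworth truncation, matching theorem, submodularity or induction, and it constructs no special arrangement. The matroid axioms need no separate verification.

Sections 3 and 4 are not needed for Theorem 1. Section 3 deduces the rhombus tiling theorem and the realization theorem of [1]. Section 4 shows that the same computation proves both results on which the two routes above rely: the Dilworth truncation theorem used in [1], and Hall's theorem.

Cutting out flags by generic hyperplanes is taken from [1]. Differentiating an identity that holds at a generic point is a classical device, familiar from Terracini's lemma and from rigidity theory. To my knowledge it has not been used before to prove this theorem.

## 2. Proof of Theorem 1

We first take the coefficients of the equations to be indeterminates. Let $J=\{1,\dots,d\}\times\{1,\dots,n-1\}$. Let $K$ be the field of rational functions over $k$ in variables $t_{j\ell}$, where $j\in J$ and $1\le\ell\le n$. Define linear forms on $K^n$ by

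$$
h_j(v)=\sum_{\ell=1}^n t_{j\ell}\,v(\ell)\qquad(j\in J),
$$

where $v(\ell)$ is the $\ell$-th coordinate of $v$. Let $F^i_r$ be the common kernel of $h_{(i,1)},\dots,h_{(i,r)}$. Then $F_a$ is the common kernel of the $|a|$ forms indexed by

$$
A_a=\{(i,r)\in J: r\le a_i\}.
$$

For $|a|\le n-1$ these forms are independent, since their coefficients are distinct indeterminates. Hence $\dim F_a=n-|a|$. In particular, $F_x$ is a line for $x\in T$.

A **circuit** is a minimal linearly dependent family of lines.

**Lemma 2.** *Let $(F_x)_{x\in C}$ be a circuit, and let $a$ be the coordinatewise minimum of $C\subseteq T$. Then these lines span $F_a$.*

*Proof.* Choose nonzero vectors $v_x\in F_x$ with $\sum_{x\in C}v_x=0$. They lie in $F_a$. So it suffices to show that every $K$-linear form $\varphi$ that vanishes on all the $v_x$ also vanishes on $F_a$.

For each $x\in C$, the form $\varphi$ vanishes on $F_x$, so we can write

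$$
\varphi=\sum_{j\in A_x}c_{xj}h_j\qquad(c_{xj}\in K). \tag{1}
$$

Put $c_{xj}=0$ for $j\notin A_x$.

Fix $p\in J$ and $\ell\in\{1,\dots,n\}$, and let $\partial=\partial/\partial t_{p\ell}$ act on vectors coordinatewise. For $j\in A_x$, differentiating $h_j(v_x)=0$ gives $h_j(\partial v_x)=-\delta_{jp}\,v_x(\ell)$. Evaluating (1) at the vector $\partial v_x$ therefore gives

$$
\varphi(\partial v_x)=-c_{xp}\,v_x(\ell).
$$

Sum over $x\in C$. The left sides add up to zero, because $\sum_x\partial v_x=0$. Since $\ell$ was arbitrary,

$$
\sum_{x\in C}c_{xp}\,v_x=0. \tag{2}
$$

If $p\notin A_a=\bigcap_{x\in C}A_x$, then some coefficient in (2) is zero. By minimality of the circuit, all of them are zero. So (1) involves only forms $h_j$ with $j\in A_a$, and $\varphi$ vanishes on $F_a$. ∎

**The theorem over $K$.** The lines indexed by $T_a$ lie in $F_a$, which has dimension $n-|a|$. So every independent set is sparse. Conversely, a dependent set $S$ contains a circuit $C$. With $a$ as in Lemma 2, we have $C\subseteq S\cap T_a$ and

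$$
|C|=\dim F_a+1>n-|a|.
$$

So $S$ is not sparse.

**Substituting values from $k$.** The line $F_x$ is spanned by the vector $u_x$ of signed maximal minors of the $(n-1)\times n$ matrix $(t_{j\ell})_{j\in A_x}$. For each nonempty sparse $S$, we have just shown that the matrix with columns $(u_x)_{x\in S}$ has an $|S|\times|S|$ minor that is a nonzero polynomial. Choose one for each $S$, and let $\Delta$ be their product.

Give the variables any values in $k$ with $\Delta\ne0$. Singletons are sparse, so every $u_x$ is nonzero. Thus the forms indexed by $A_x$ remain independent, and $u_x$ spans their common kernel. Every $A_a$ with $|a|\le n-1$ lies in some $A_x$. Hence the forms define complete flags with $\dim F_a=n-|a|$, and independent sets are sparse as before. Sparse sets are independent because $\Delta\neq0$. This proves Theorem 1. ∎

## 3. Two companion results

Write $e_1,\dots,e_d$ for the unit vectors of $\mathbb Z^d$.

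### Rhombus tilings

Let $d=3$, and divide the triangle $\{z\in\mathbb R_{\ge0}^3:z_1+z_2+z_3=n\}$ into $n^2$ unit triangles. The upward ones have vertices $x+e_1,x+e_2,x+e_3$ and are indexed by $x\in T$. The downward ones are indexed by $D=\{y\in\mathbb Z_{\ge0}^3:|y|=n-2\}$. The neighbours of the downward triangle $y$ are the upward triangles $y+e_1,y+e_2,y+e_3$.

Remove a set $S$ of $n$ upward triangles. A tiling of the remainder by unit rhombi is the same as a bijection $\mu:D\to T\setminus S$ that sends each $y$ to one of its neighbours.

**Corollary 3** ([1, Theorem 6.2]). *A tiling exists if and only if $S$ is sparse.*

*Proof.* Suppose $\mu$ exists, and let $m=n-|a|\ge1$. The set $T_a$ has $\binom{m+1}2$ elements. There are $\binom m2$ elements $y\in D$ with $y\ge a$, and $\mu$ sends them into $T_a\setminus S$. Hence $|S\cap T_a|\le m$.

Conversely, let $S$ be sparse. Take generic flags and vectors $u_x$ spanning the lines $F_x$. For $y\in D$, the three vectors $u_{y+e_i}$ lie in the plane $F_y$. Any two of them are independent, since two-element sets are sparse. So they satisfy a linear relation $\rho_y\in k^T$ whose support is exactly the set of three neighbours of $y$.

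The relations $\rho_y$ are linearly independent. Indeed, in a nontrivial combination, choose $y$ with nonzero coefficient and with $y_1$ maximal. Then only $\rho_y$ contributes to the coordinate $y+e_1$.

By Theorem 1, no nonzero relation among the $u_x$ is supported on $S$. So the $\rho_y$ remain independent when restricted to $T\setminus S$. These restrictions form a square matrix of order $\binom n2$, and any nonzero term of its determinant gives a bijection $\mu$. ∎

Reading a matching from a determinant is standard. For the corresponding representations of transversal matroids and their duals, see [3].

### Every realization comes from flags

**Corollary 4** ([1, Proposition 5.2]). *Let $d\ge2$. Every family of lines $(L_x)_{x\in T}$ in $k^n$ with matroid $\mathcal T_{n,d}$ is the family of intersection lines of $d$ complete flags.*

*Proof.* Put $W_a=\sum_{x\in T_a}L_x$. The dimensions of $W_a$ and $W_a+W_b$, and therefore of $W_a\cap W_b$, depend only on the matroid. So we may compute them for generic flags.

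An edge of $T_a$ in direction $e_1-e_2$ has $n-|a|$ points. It is sparse, because its points have distinct first coordinates, while the first coordinate takes only $n-|b|$ values on $T_b$. Hence $W_a=F_a$ for generic flags.

Let $a\vee b$ denote the coordinatewise maximum, and suppose $|a\vee b|\le n-1$. Since $F_a\cap F_b=F_{a\vee b}$, every realization satisfies

$$
\dim W_a=n-|a|,\qquad \dim(W_a\cap W_b)=\dim W_{a\vee b}.
$$

As $W_{a\vee b}\subseteq W_a\cap W_b$, these two spaces are equal. Thus for each $i$ the spaces $W_{re_i}$, $0\le r\le n-1$, form a complete flag, and $\bigcap_iW_{x_ie_i}=W_x=L_x$. ∎

## 4. The same computation proves the earlier tools

Let $J$ now be any finite set, and define $K$ and the forms $h_j$ as in Section 2. For $A\subseteq J$, let $H_A$ be the common kernel of the $h_j$ with $j\in A$.

Call a subspace $U\subseteq K^n$ *constant* if it is spanned by vectors in $k^n$. For such $U$,

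$$
\dim(U\cap H_A)=\dim U-|A|\qquad\text{if }|A|\le\dim U.
$$

To see this, make $U$ a coordinate subspace by a change of coordinates over $k$. The coefficients of the $h_j$ remain algebraically independent.

**Proposition 5.** *For each $x$ in a finite set $S$, let $U_x$ be a nonzero constant subspace, and let $A_x\subseteq J$ have $\dim U_x-1$ elements. The lines $L_x=U_x\cap H_{A_x}$ are independent if and only if*

$$
|C|\le\dim\sum_{x\in C}U_x-\Bigl|\bigcap_{x\in C}A_x\Bigr|\qquad\text{for all nonempty }C\subseteq S. \tag{3}
$$

*Proof.* Put $U=\sum_{x\in C}U_x$ and $B=\bigcap_{x\in C}A_x$. The lines indexed by $C$ lie in $U\cap H_B$, whose dimension is the right side of (3). As before, it suffices to show that they span this space when they form a circuit.

Choose $v_x$ and $\varphi$ as in Lemma 2. Now (1) holds as an identity of forms on $U_x$. Since $U_x$ is constant, $\partial v_x\in U_x$, so the derivation of (2) is unchanged.

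The relation of a circuit is unique up to a scalar. Hence $c_{xp}=c_p$ does not depend on $x$, and $c_p=0$ unless $p\in B$. Thus $\varphi=\sum_{p\in B}c_ph_p$ on every $U_x$ with $x\in C$, and so on $U$. It follows that $\varphi$ vanishes on $U\cap H_B$. ∎

The two extreme choices of the sets $A_x$ give the earlier tools.

* **All $A_x$ equal.** Intersect constant subspaces $U_x$ of dimension $s$ with one generic subspace of codimension $s-1$. By (3), the circuits of the resulting lines are the minimal nonempty sets $C$ with $\dim\sum_{x\in C}U_x\le|C|+s-2$. After substituting generic values as in Section 2, this is the Dilworth truncation theorem quoted as [1, Theorem 2.3].

* **The $A_x$ pairwise disjoint.** Let $U_x$ be the coordinate subspace on a nonempty set $N_x\subseteq\{1,\dots,n\}$. Then (3) is equivalent to Hall's condition $|\bigcup_{x\in C}N_x|\ge|C|$. If it holds, the matrix whose columns span the lines $L_x$ has a nonzero $|S|\times|S|$ minor. A nonzero term of that minor is a system of distinct representatives for the sets $N_x$. This is Hall's theorem [6].
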